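# Existence and uniqueness of symmetric Wigner representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when symmetry under relabelling of outcomes fixes a Wigner representation of a general probabilistic theory. Ohst and Plávala proved uniqueness for observables that are complementary, surjective and jointly info-complete. We remove the first two assumptions, replace the third by a sharp dimension bound, characterize the groups that enforce uniqueness, and give an exact criterion for existence. We then solve the problem for nondegenerate observables in finite-dimensional quantum theory. A symmetric representation exists only for Fourier pairs, for one-parameter deformations of them in dimensions divisible by four, and for the three Pauli observables. The proof rests on an extension of the Wigner–Kadison theorem to operator subspaces that contain two bases.

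## I. Introduction

The Wigner function [1] describes a quantum state by a quasiprobability distribution whose marginals are the distributions of position and momentum. Many other functions have the same marginals [2], and symmetry is the usual means of choosing among them [3]. For the discrete Wigner function [4], symplectic or Clifford covariance leads to uniqueness theorems in odd dimensions and to obstructions in even dimensions [5–8]. Covariant complete sets of mutually unbiased bases were classified in [9], and all orthogonal Weyl-covariant representations of a qudit were recently parametrized in [10]. In these covariance results, the symmetries are assumed to act by unitary operators.

General probabilistic theories [11, 12] describe a system only through its convex set of states. Ohst and Plávala [13] introduced Wigner representations in this setting. Their notion of symmetry asks only that a permutation of phase space preserve the set of Wigner functions of states. Their main theorem says that two complementary, surjective and jointly info-complete observables have at most one representation that is symmetric under independent translations of the outcomes. They show by example that such a representation need not exist, and they leave existence open for sets of mutually unbiased bases in higher dimensions. Two bases are never info-complete, so their theorem does not apply to position and momentum on the full quantum state space.

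Here we give necessary and sufficient conditions for a group of relabellings to enforce uniqueness, for any number of observables (Theorem 6). We also find the unique representation and decide when it exists. For quantum theory we list all families of orthonormal bases that admit a symmetric representation (Theorem 14), and we describe all such representations (Theorem 15). Unbiasedness and the action of unitary or antiunitary operators are conclusions of these theorems. The main tool is an extension theorem for order embeddings (Theorem 11), which builds on ideas from the study of matrices with equal principal minors [15–18].

Section II fixes the setting. Sections III and IV treat existence and uniqueness in general theories. Section V proves the extension theorem, and Section VI applies it to quantum theory. Section VII illustrates the general results in Boxworld.

## II. State spaces, observables and Wigner representations

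A state space $K$ is a compact convex set in a finite-dimensional real vector space. We consider $n\ge2$ observables. The $i$-th observable has an outcome set $\Omega_i$ of finite size $k_i\ge2$, and is given by an affine map $\mu_i$ from $K$ to the simplex $\mathcal P(\Omega_i)$ of probability distributions. The phase space is $\Omega=\Omega_1\times\dots\times\Omega_n$.

**Definition 1.** The *joint range* and the *defect* of the observables are
$$R=\{(\mu_1(x),\dots,\mu_n(x)):x\in K\},\qquad \delta=\dim K-\dim R.$$

The observables are *jointly info-complete* if their distributions determine the state, which is equivalent to $\delta=0$. They are *surjective* if every $\mu_i$ is onto. They are *complementary* if, whenever one distribution $\mu_i(x)$ is a point mass, all the others are uniform.

A permutation $g$ of $\Omega$ acts on $\mathbb R^\Omega$ by the orthogonal map $(g^\uparrow\nu)_{g\omega}=\nu_\omega$. The following notions are those of [13].

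**Definition 2.** A *Wigner representation* is an affine map $W:K\to\mathbb R^\Omega$ such that
$$\sum_{\omega:\,\omega_i=a}W(x)_\omega=\mu_i(x)_a$$
for all $x\in K$, all $i$ and all $a\in\Omega_i$. It is *faithful* if it is injective. For a group $G$ of permutations of $\Omega$, it is *$G$-symmetric* if $g^\uparrow W(K)=W(K)$ for all $g\in G$.

The elements of $\Sigma=\mathrm{Sym}(\Omega_1)\times\dots\times\mathrm{Sym}(\Omega_n)$ are called *relabellings*. They act on $\Omega$ and on tuples of distributions. A *translation group* is a subgroup $T=T_1\times\dots\times T_n$ of $\Sigma$ in which each $T_i$ is transitive on $\Omega_i$. It need not be abelian.

## III. Existence of symmetric Wigner representations

Let $N\subset\mathbb R^\Omega$ consist of the vectors whose marginals all vanish. Its orthogonal complement $M$ is spanned by the indicator functions $c_{i,a}$ of the sets $\{\omega:\omega_i=a\}$. Thus $M$ consists of the functions $\sum_i u_i(\omega_i)$. This is the decomposition of a table into main effects and interactions, familiar from statistics. Both subspaces are $\Sigma$-invariant, so the orthogonal projection $\Pi$ onto $M$ commutes with relabellings.

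Define the *additive representation* by
$$W^0(x)_\omega=\frac1{|\Omega|}\Big(1-n+\sum_{i=1}^n k_i\,\mu_i(x)_{\omega_i}\Big).\tag{1}$$
The function $k_j\mu_j(x)$ has average one on $\Omega_j$, so $W^0$ has the required marginals. It takes values in $M$. Consequently, an affine map $W$ is a Wigner representation exactly when $\Pi W=W^0$.

**Proposition 3.** *Let $G\le\Sigma$. A $G$-symmetric Wigner representation exists if and only if $R$ is $G$-invariant. In that case $W^0$ is $G$-symmetric.*

*Proof.* Taking marginals commutes with relabellings and maps $W(K)$ onto $R$. Hence invariance of $W(K)$ implies invariance of $R$. Taking marginals is injective on $M$, so invariance of $R$ implies invariance of $W^0(K)$. ∎

## IV. Uniqueness of the Wigner representation

There are two ways to change $W^0$ without changing its marginals. One can add an $N$-valued function of the marginals, or one can use $N$ to store information that the observables miss. The next definition provides the conditions that exclude each of them.

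**Definition 4.** A group $G\le\Sigma$ is *decoupling* if, for every $i$ and all $a,a'\in\Omega_i$, the subgroup fixing both $a$ and $a'$ is transitive on $\prod_{j\ne i}\Omega_j$. We write $m(G)$ for the least dimension of a nonzero $G$-invariant subspace of $N$.

Every group that contains a translation group is decoupling. The converse fails. Let $S_6$ act on one set of six outcomes naturally, and on a second through an outer automorphism. This group is decoupling, because an outer automorphism sends the pointwise stabilizer of two points to a transitive subgroup. Yet no nontrivial element relabels only one observable.

**Lemma 5.** *A group $G\le\Sigma$ is decoupling if and only if every $G$-equivariant linear map $\Lambda:M\to N$ is zero.*

*Proof.* Write $G_a$ for the stabilizer of $a\in\Omega_i$. If $\Lambda\ne0$, then some $\Lambda c_{i,a}$ is a nonzero $G_a$-invariant vector in $N$. Conversely, such a vector $\nu$ defines an equivariant map $g^\uparrow c_{i,a}\mapsto g^\uparrow\nu$ on the span of the orbit of $c_{i,a}$. We extend this map by zero on the orthogonal complement. It therefore suffices to show that $G$ is decoupling exactly when no $G_a$ fixes a nonzero vector of $N$.

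If $G$ is decoupling, a $G_a$-invariant function depends only on $\omega_i$. It lies in $M$, so it belongs to $N$ only if it is zero.

Now suppose that $G_a$ fixes no nonzero vector of $N$, and let $O\subset\Omega$ be a $G_a$-orbit. The component in $N$ of the indicator function of $O$ is $G_a$-invariant, so this function lies in $M$. A sum $\sum_j u_j(\omega_j)$ with two nonconstant terms takes at least three values. Hence membership in $O$ depends on at most one coordinate.

The orbit $O$ is either contained in $\{\omega:\omega_i=a\}$ or disjoint from it, so that coordinate is the $i$-th. Any two points with the same $i$-th coordinate $a'$ are therefore related by an element of $G_a$. This element also fixes $a'$, as required. ∎

**Theorem 6.** *Fix the outcome sets, a group $G\le\Sigma$ and an integer $\delta\ge0$. The following are equivalent.*

*(a) On every state space, observables of defect $\delta$ have at most one $G$-symmetric Wigner representation.*

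*(b) Statement (a) holds for complementary and surjective observables.*

*(c) $G$ is decoupling and $\delta<m(G)$.*

*Under these conditions the only candidate is $W^0$, and it is $G$-symmetric exactly when $R$ is $G$-invariant.*

*Proof.* Assume (c), and let $W$ be $G$-symmetric. The subspaces $L=\operatorname{span}W(K)$ and $L_0=\Pi L=\operatorname{span}W^0(K)$ are $G$-invariant. The entries of every Wigner function sum to one, and $W^0(K)$ is affinely isomorphic to $R$. Hence
$$\dim L\le\dim K+1,\qquad \dim L_0=\dim R+1.$$
The kernel $L\cap N$ of $\Pi|_L$ is thus an invariant subspace of dimension at most $\delta<m(G)$, so it is zero.

It follows that $\Lambda=(\Pi|_L)^{-1}-\mathrm{id}$ is an equivariant map from $L_0$ to $N$. Extend it by zero on the orthogonal complement of $L_0$ in $M$. Lemma 5 gives $\Lambda=0$, and therefore $W=(\Pi|_L)^{-1}W^0=W^0$. This proves (a), and Proposition 3 gives the last assertion.

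Clearly (a) implies (b). To prove that (b) implies (c), let $R_*$ be the convex hull of all tuples in which one distribution is a point mass and the others are uniform. Let $B$ be the unit ball of $\mathbb R^\delta$. On $K=R_*\times B$, take the components of the first factor as observables.

These observables are surjective and have defect $\delta$. They are complementary, because a given point mass in a given component occurs in only one of the generating tuples and is an extreme point of its simplex. Their joint range $R_*$ is $\Sigma$-invariant. Moreover, $W^0$ maps the generating tuples to the vectors $k_ic_{i,a}/|\Omega|$, so $W^0(K)$ spans $M$.

If $G$ is not decoupling, take $\Lambda\ne0$ from Lemma 5. The maps $W^0+t\Lambda W^0$, $t\in\mathbb R$, are then distinct $G$-symmetric Wigner representations.

If $\delta\ge m(G)$, choose a linear map $J:\mathbb R^\delta\to N$ that takes $B$ onto the unit ball of a nonzero invariant subspace. The maps $(r,y)\mapsto W^0(r,y)+tJy$ are again distinct $G$-symmetric Wigner representations. In both cases (b) fails. ∎

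**Corollary 7.** *For any translation group $T$, jointly info-complete observables have no $T$-symmetric Wigner representation other than $W^0$. For $T=\Sigma$ and $k_1\le k_2\le\dots\le k_n$, the same holds whenever*
$$\dim K-\dim R<(k_1-1)(k_2-1),$$
*and this bound is sharp.*

*Proof.* Translation groups are decoupling, and $m(T)\ge1$. Let $V_i\subset\mathbb R^{\Omega_i}$ be the subspace of vectors with zero sum. It is absolutely irreducible under $\mathrm{Sym}(\Omega_i)$. Hence
$$N\cong\bigoplus_{|I|\ge2}\ \bigotimes_{i\in I}V_i$$
is a decomposition into irreducible representations of $\Sigma$. The smallest summand has dimension $(k_1-1)(k_2-1)$, and Theorem 6 applies. ∎

The first sentence of Corollary 7 is the uniqueness theorem of [13] with complementarity and surjectivity removed.

## V. Symmetries in quantum theory

Let $K$ be the set of density matrices on $\mathbb C^d$, $d\ge2$, and let $\mathcal B_h$ be the real space of Hermitian matrices. A Wigner representation has the form $W(\rho)_\omega=\operatorname{Tr}(\rho W_\omega)$, where $W_\omega\in\mathcal B_h$ and $\sum_\omega W_\omega=\mathbb 1$. A *quantum symmetry* is a map $X\mapsto UXU^{-1}$ on $\mathcal B_h$, with $U$ unitary or antiunitary.

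**Definition 8.** Let $S\subset\mathcal B_h$ be a real subspace containing $\mathbb 1$. An *order embedding* is a linear map $\phi:S\to\mathcal B_h$ with $\phi(\mathbb 1)=\mathbb 1$ such that $X\ge0$ if and only if $\phi(X)\ge0$.

Equivalently, $\phi$ preserves the smallest and the largest eigenvalue of every $X\in S$.

**Lemma 9.** *Let $g$ be a permutation of $\Omega$ with $g^\uparrow W(K)=W(K)$. Then $W_\omega\mapsto W_{g\omega}$ defines an order embedding $\phi_g$ of $\operatorname{span}\{W_\omega\}$.*

*Proof.* For $c\in\mathbb R^\Omega$, the extreme eigenvalues of $\sum c_\omega W_\omega$ are the extreme values of $\sum c_\omega\nu_\omega$ over $\nu\in W(K)$. By invariance, they equal the extreme eigenvalues of $\sum c_\omega W_{g\omega}$. In particular, one of these two operators vanishes exactly when the other does, so $\phi_g$ is well defined. ∎

If $W$ is faithful, $\phi_g$ is defined on all of $\mathcal B_h$. It is then a quantum symmetry, by Kadison's form of Wigner's theorem [14]. We will show that the projectors of two bases, which span only $2d-1$ dimensions, already force this conclusion.

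**Lemma 10.** *Suppose that $S$ contains the real diagonal matrices and that an order embedding $\phi$ fixes them. Then $X$ and $\phi(X)$ have the same principal minors for every $X\in S$.*

*Proof.* Put $X'=\phi(X)$, and write $X_I$ for the principal submatrix with index set $I$. Let $D$ be real and diagonal. Then $X+D>0$ if and only if $X'+D>0$. By the Schur complement criterion, $X_I+D_I>0$ exactly when $X+D>0$ for all sufficiently large entries of $D$ outside $I$. Thus
$$X_I+D_I>0\iff X'_I+D_I>0.\tag{2}$$

We prove $\det(X_I+D_I)=\det(X'_I+D_I)$ for all $D$ by induction on $|I|$, starting from the empty set. Write $I=J\cup\{i\}$ with $i\notin J$, and fix $D_J$ with $X_J+D_J>0$. Both determinants are affine functions of $D_{ii}$. By induction they have the same positive slope $\det(X_J+D_J)$. By (2) they become positive at the same value of $D_{ii}$. They therefore agree for an open set of matrices $D$, and hence identically. Setting $D=0$ completes the proof. ∎

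For orthonormal bases $(e_a)$ and $(f_b)$ we write
$$P_a=|e_a\rangle\langle e_a|,\qquad Q_b=|f_b\rangle\langle f_b|,\qquad h_{ab}=\sqrt d\,\langle e_a|f_b\rangle .$$

**Theorem 11.** *Let $S\subset\mathcal B_h$ be a real subspace containing all $P_a$ and $Q_b$, and assume that $h_{ab}\ne0$ for all $a,b$. Then every order embedding $\phi:S\to\mathcal B_h$ is the restriction of a quantum symmetry.*

*Proof.* We may compose $\phi$ with quantum symmetries. We repeatedly use that a product of polynomials on $S$ vanishes identically only if one factor does.

*Normalization.* The operators $\phi(P_a)$ are positive, sum to $\mathbb 1$, and each has the eigenvalue one. A corresponding eigenvector of $\phi(P_a)$ is annihilated by every other $\phi(P_{a'})$. These $d$ eigenvectors are therefore orthogonal, and the $\phi(P_a)$ are their projectors. So we may assume that $\phi(P_a)=P_a$. We write matrices in the basis $(e_a)$, where Lemma 10 applies.

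Fix one projector $Q=Q_b$. Choose the phases of the $e_a$ so that $Q_{ij}=v_iv_j$ with all $v_i>0$. The matrix $\phi(Q)$ is positive, has largest eigenvalue one, and has the same diagonal as $Q$. It is thus a rank-one projector, conjugate to $Q$ by a diagonal unitary. We may assume that $\phi(Q)=Q$ as well.

*Single entries.* Write $X'=\phi(X)$. The minors of orders one and two give $X'_{ii}=X_{ii}$ and $|X'_{ij}|=|X_{ij}|$. Applying the second identity to $X+Q$ gives $\operatorname{Re}X'_{ij}=\operatorname{Re}X_{ij}$. Hence
$$(\operatorname{Im}X'_{ij}-\operatorname{Im}X_{ij})(\operatorname{Im}X'_{ij}+\operatorname{Im}X_{ij})=0\quad\text{on }S.$$
Each pair $\{i,j\}$ is therefore *kept*, meaning $X'_{ij}=X_{ij}$ on $S$, or *flipped*, meaning $X'_{ij}=\overline{X_{ij}}$ on $S$. It is both exactly when $X_{ij}$ is real on $S$, and we then call the pair *real*.

If all pairs are kept, $\phi$ is the identity. If all are flipped, it is complex conjugation. It remains to rule out that a nonreal kept pair and a nonreal flipped pair both occur.

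*Two such pairs share an index.* Composing with complex conjugation exchanges kept and flipped pairs. After doing so if necessary, we can name the three indices so that $\{1,2\}$ is flipped, $\{1,3\}$ and $\{2,3\}$ are kept, and $\{1,2\}$ and $\{1,3\}$ are nonreal.

Put $Z_{ij}=X_{ij}/(v_iv_j)$. Equality of the minors on $\{1,2,3\}$ says that
$$\operatorname{Re}(Z_{12}Z_{23}Z_{31})=\operatorname{Re}(\overline{Z_{12}}Z_{23}Z_{31}),$$
that is, $\operatorname{Im}Z_{12}\cdot\operatorname{Im}(Z_{23}\overline{Z_{13}})=0$. Since $\{1,2\}$ is nonreal,
$$\operatorname{Im}(Z_{23}\overline{Z_{13}})=0\quad\text{on }S.\tag{3}$$
Replacing $X$ by $X+Q$ adds one to every $Z_{ij}$, so (3) implies $\operatorname{Im}Z_{23}=\operatorname{Im}Z_{13}$. Then (3) becomes $\operatorname{Im}Z_{13}\cdot\operatorname{Re}(Z_{13}-Z_{23})=0$. Since $\{1,3\}$ is nonreal, $Z_{13}=Z_{23}$ on $S$.

Taking $X=Q_b$ and cancelling $\overline{h_{3b}}$ gives $h_{1b}/v_1=h_{2b}/v_2$ for all $b$. This contradicts the orthogonality of the rows of $h$.

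*No two such pairs share an index.* Let $\{1,2\}$ be nonreal and flipped, and let $\{3,4\}$ be nonreal and kept. Each of the four pairs joining them meets both, so these four pairs are real. In the minor on $\{1,2,3,4\}$, only the terms of the cycles $(1234)$, $(1243)$ and their inverses can change. The difference of the minors of $X$ and $X'$ is
$$4\operatorname{Im}X_{12}\,\operatorname{Im}X_{34}\,(X_{14}X_{23}-X_{13}X_{24}).$$
The last factor must therefore vanish on $S$. For $X=Q_b+Q_c$ this gives
$$(h_{1b}h_{2c}-h_{1c}h_{2b})\,\overline{(h_{3b}h_{4c}-h_{3c}h_{4b})}=0\quad\text{for all }b,c.\tag{4}$$

The functions $r(b)=h_{1b}/h_{2b}$ and $s(b)=h_{3b}/h_{4b}$ are nonconstant, by orthogonality. Choose $b,b'$ with $r(b)\ne r(b')$. Then (4) gives $s(b)=s(b')$. Choose $c$ with $s(c)\ne s(b)$. Applying (4) to $(b,c)$ and $(b',c)$ gives $r(b)=r(c)=r(b')$, a contradiction. ∎

Recovering a single matrix from its principal minors is a classical problem. Hartfiel and Loewy [15, 16] showed that, under irreducibility and rank conditions on off-diagonal blocks, the minors determine the matrix up to diagonal similarity and transposition. The general case is settled in [17], and a Hermitian version appears in [18]. The two cases in our proof use such rank conditions. What Theorem 11 adds is one symmetry that works on the whole subspace $S$, obtained from its order structure alone.

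**Corollary 12.** *Suppose that two of the observables are given by bases with nonzero overlaps. For every permutation $g$ of $\Omega$ with $g^\uparrow W(K)=W(K)$, there is a quantum symmetry $\sigma$ with $\sigma(W_\omega)=W_{g\omega}$ for all $\omega$.*

*Proof.* By the marginal conditions, $\operatorname{span}\{W_\omega\}$ contains the projectors of both bases. Apply Theorem 11 to $\phi_g$. ∎

We say that $\sigma$ *implements* $g$. In the language of [13], every such lifted symmetry is a transported symmetry, even when $W$ is not faithful.

## VI. Example: Quantum theory

### A. Bases that admit a symmetric representation

Throughout this section, each observable is the measurement in an orthonormal basis of $\mathbb C^d$. Two transition matrices $h$ are *equivalent* if they differ by permutations and phases of rows and columns. We write finite abelian groups multiplicatively.

**Definition 13.** Let $\Gamma$ be an abelian group of order $d$, with character group $\widehat\Gamma$. Its *Fourier matrix* is $h_{x\xi}=\xi(x)$.

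Let $\Gamma_0\le\Gamma$ and $\Delta_0\le\widehat\Gamma$ be subgroups of index two, such that $\Gamma_0$ contains every element annihilated by $\Delta_0$. For $|t|=1$, the associated *twisted Fourier matrix* is
$$h_{x\xi}=\begin{cases}t\,\xi(x)&\text{if }x\notin\Gamma_0\text{ and }\xi\notin\Delta_0,\\ \xi(x)&\text{otherwise.}\end{cases}$$

Twisting preserves the orthogonality of the rows. Inner products within a coset of $\Gamma_0$ do not change. Rows from different cosets restrict to different characters of $\Delta_0$, so they are orthogonal on each coset of $\Delta_0$ separately.

The annihilator of $\Delta_0$ has order two and lies in $\Gamma_0$, so twisting requires $4\mid d$. The cyclic group gives an example for every such $d$. If $t$ is not a root of unity, the twisted matrix is not equivalent to any Fourier matrix, because some ratio $h_{ab}h_{a'b'}/(h_{ab'}h_{a'b})$ is not a root of unity. Deformations of this kind are well known in the theory of complex Hadamard matrices [19, 20].

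**Theorem 14.** *Orthonormal bases of $\mathbb C^d$, $n\ge2$ in number, admit a Wigner representation that is symmetric under some translation group if and only if one of the following holds.*

*(i) $n=2$, and $h$ is equivalent to a Fourier matrix.*

*(ii) $n=2$, $4\mid d$, and $h$ is equivalent to a twisted Fourier matrix.*

*(iii) $n=3$, $d=2$, and the three bases have mutually orthogonal Bloch axes.*

*Proof.* Let $W$ be $T$-symmetric.

*The bases are unbiased.* Let $i\ne j$ and $g\in T_j$. The map $\phi_g$ fixes the projectors of the $i$-th basis and permutes those of the $j$-th. By Lemma 10, it preserves diagonal entries in the $i$-th basis. Since $T_j$ is transitive, all projectors of the $j$-th basis have the same diagonal. They sum to $\mathbb 1$, so all squared overlaps equal $1/d$. By Corollary 12, every element of $T$ is implemented.

*Three or more bases.* A unitary that is diagonal in two unbiased bases is a scalar. Hence at most two quantum symmetries fix all projectors of the second and third bases. These symmetries must permute the first basis transitively, so $d=2$. Unbiased qubit bases have orthogonal Bloch axes, which gives (iii). Conversely, in case (iii) the joint range is a ball, invariant under the three coordinate reflections, and Proposition 3 applies.

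*A criterion for two bases.* Choose phases so that the first row and the first column of $h$ consist of ones. Let $\mathrm{Row}$ be the set of rows, and multiply vectors entrywise.

A quantum symmetry that fixes every $Q_b$ is given in the basis $(f_b)$ by a diagonal unitary, possibly composed with complex conjugation. It acts on rows by
$$r\mapsto ur\qquad\text{or}\qquad r\mapsto u\bar r,\tag{5}$$
where $u$ has unimodular entries and first entry one. It permutes the $P_a$ exactly when it preserves $\mathrm{Row}$. Let $\mathcal G_1$ be the group of these symmetries. Its unitary elements form the subgroup
$$\Gamma_0=\{u:u\,\mathrm{Row}=\mathrm{Row}\}\subset\mathrm{Row},$$
which has index at most two.

If $\mathcal G_1$ is transitive on $\mathrm{Row}$, then $\Gamma_0$ has at most two orbits, so
$$\mathrm{Row}=\Gamma_0\cup v\Gamma_0\quad\text{for some row }v.\tag{6}$$
Conversely, (6) implies transitivity, since $r\mapsto v\bar r$ then preserves $\mathrm{Row}$ and maps $\Gamma_0$ onto $v\Gamma_0$. Define $\mathcal G_2$ and $\Delta_0$ in the same way for the set $\mathrm{Col}$ of columns.

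A $T$-symmetric representation makes both $\mathcal G_1$ and $\mathcal G_2$ transitive. Conversely, if both are transitive, they induce a translation group that preserves $R$, and Proposition 3 applies. Thus a symmetric representation exists exactly when (6) and its analogue for columns hold. Both conditions hold for Fourier and twisted Fourier matrices.

*Solving the criterion.* If the rows form a group, the columns are $d$ distinct characters of that group, and $h$ is a Fourier matrix. By duality, the same is true if the columns form a group. Assume that neither is the case. Then
$$\mathrm{Row}=\Gamma_0\sqcup v\Gamma_0,\qquad \mathrm{Col}=\Delta_0\sqcup w\Delta_0 .$$

Regard each row $r$ as a function on $\mathrm{Col}$. Columns multiply entrywise, so $r(yc)=r(y)r(c)$ for $y\in\Delta_0$ and $c\in\mathrm{Col}$. Thus $r$ restricts to a character of $\Delta_0$, and on $w\Delta_0$ it is a constant multiple of the same character.

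The columns in $\Delta_0$ are linearly independent, so all $d/2$ characters of $\Delta_0$ occur as restrictions. Let $E$ be the group of restrictions of the rows in $\Gamma_0$, and let $\psi$ be the restriction of $v$. Then $\widehat{\Delta_0}=E\cup\psi E$.

Suppose that $\psi\in E$. Changing $v$ within its coset, we may take $\psi=1$. Then $v$ is constant on $w\Delta_0$, and orthogonality to the first row makes this constant $-1$. Hence $v^2=1$ and the rows form a group, contrary to our assumption.

Therefore $E$ has index two, and $\psi^2$ is the restriction of some $x\in\Gamma_0$. The function $v^2\bar x$ equals one on $\Delta_0$ and is constant on $w\Delta_0$. Write this constant as $t^2$, and let $h'$ be obtained from $h$ by dividing the block $v\Gamma_0\times w\Delta_0$ by $t$.

The rows of $h'$ are orthogonal, by the argument following Definition 13. They form the set $\Gamma=\Gamma_0\cup v'\Gamma_0$, where $(v')^2=x$. Thus $\Gamma$ is a group and $h'$ is its Fourier matrix. The unchanged columns $\Delta_0$ form a subgroup of index two in $\widehat\Gamma$. Since $\psi\notin E$, no row outside $\Gamma_0$ is trivial on $\Delta_0$. Hence $h$ is a twisted Fourier matrix. ∎

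In particular, three or more mutually unbiased bases never admit a symmetric representation when $d\ge3$. Existence depends only on $R$. Theorem 14 therefore also holds on the quotient state space used in [13], where states with equal statistics are identified.

### B. All symmetric representations

We next describe the representations whose existence was just decided.

**Theorem 15.** *Let $G\le\Sigma$ contain a translation group. A Wigner representation for $n$ orthonormal bases is $G$-symmetric if and only if there is a homomorphism $\alpha$ from $G$ to the group of quantum symmetries such that $\alpha_g(W_\omega)=W_{g\omega}$ for all $g$ and $\omega$.*

*Proof.* Quantum symmetries map $K$ onto itself, so the condition is sufficient.

Let $W$ be $G$-symmetric. The bases are unbiased by Theorem 14. Let $\widetilde G$ be the group of all quantum symmetries that implement an element of $G$. That element is determined by the action on the projectors, so Corollary 12 gives a surjective homomorphism $\widetilde G\to G$. Its kernel contains no nontrivial unitary symmetry.

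If the kernel is trivial, let $\alpha$ be the inverse homomorphism. Otherwise the kernel contains an antiunitary symmetry. The unitary elements of $\widetilde G$ are then mapped isomorphically onto $G$, and we invert this restriction. ∎

Consider a Fourier pair with $T=\Gamma\times\widehat\Gamma$. The Weyl operators $D_{x\xi}e_a=\xi(a)e_{xa}$ give the $T$-symmetric representations
$$W_{x\xi}=D_{x\xi}\,A\,D_{x\xi}^*.\tag{7}$$
Here $A$ is any Hermitian matrix whose diagonal parts in the two bases are $P_1/d$ and $Q_1/d$, where $1$ denotes the identity element. This is the finite analogue of Cohen's class [2].

In the expansion of $A$ in Weyl operators, the marginal conditions fix $2d-1$ nonzero coefficients. The others are restricted only by Hermiticity, so (7) is an affine family of dimension $(d-1)^2$. For generic $A$ no coefficient vanishes. Distinct Weyl operators transform by distinct characters of $T$, so the $W_{x\xi}$ then span $\mathcal B_h$ and the representation is faithful.

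If $\Gamma$ has a nonreal character, (5) shows that only the identity symmetry fixes all the projectors. In that case $\alpha$ must be the Weyl action, and (7) lists all $T$-symmetric representations.

**Corollary 16.** *For $n\ge2$ orthonormal bases of $\mathbb C^d$, the following statements hold.*

*(a) A representation symmetric under all relabellings exists exactly for the Fourier pairs with $d\le3$ and for the qubit triple of Theorem 14(iii).*

*(b) For $n=2$, a faithful representation symmetric under some translation group exists exactly for Fourier pairs.*

*(c) The qubit triple is the only case in which a translation group has exactly one symmetric representation.*

*Proof.* (a) For $n=2$, symmetry under $\Sigma$ requires $d!\le|\mathcal G_1|\le2d$, so $d\le3$. For these Fourier pairs, the maps (5) realize every permutation of the rows, and the same holds for the columns. For the qubit triple, $\Sigma$ is the only translation group.

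(b) Equation (7) settles Fourier pairs. For any other pair with a symmetric representation, $\mathrm{Row}$ consists of two cosets of $\Gamma_0$. Some $g\in T_1$ moves the first row out of $\Gamma_0$. It is implemented by an antiunitary symmetry $\sigma:r\mapsto u\bar r$ with $u\in v\Gamma_0$. This symmetry exchanges the two cosets, so $g$ has no fixed point.

If $W$ were faithful, the $d^2$ operators $W_{ab}$ would form a basis of $\mathcal B_h$, permuted by $\sigma$ without fixed points. As a linear map on $\mathcal B_h$, $\sigma$ would have trace zero. But $\sigma$ is complex conjugation in a rephased basis $(f_b)$, so its trace is $d(d+1)/2-d(d-1)/2=d$.

(c) The qubit triple is info-complete, so Corollary 7 applies. Let $n=2$, and suppose that a $T$-symmetric representation exists. Any quantum symmetry that permutes the $P_a$ and the $Q_b$ permutes the operators
$$W^0_{ab}=\frac{P_a+Q_b}{d}-\frac{\mathbb 1}{d^2},\qquad W^{\mathrm{MH}}_{ab}=\frac{P_aQ_b+Q_bP_a}{2}$$
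accordingly. The second family is the Margenau–Hill representation [21]. Every affine combination of the two is therefore $T$-symmetric.

For $d\ge3$ the two representations differ, as one sees on a vector orthogonal to $e_a$ and $f_b$. For $d=2$, take the eigenbases of $\sigma_z$ and $\sigma_x$. The operators $W^0_{ab}+t(-1)^{a+b}\sigma_y$ then give a representation of the form (7) for every real $t$. ∎

### C. Position and momentum of qudits

Corollary 12 also applies to permutations that mix the two observables, and these restore uniqueness. Under a given covariance law, the formula below and the distinction between odd and even dimensions are known [4–8]. We obtain them for arbitrary bases from invariance of the set $W(K)$ alone.

**Theorem 17.** *Let $d\ge3$, and let two orthonormal bases be labelled by $\mathbb Z_d$. Suppose that a Wigner representation for them is symmetric under $\mathbb Z_d^2\rtimes\mathrm{SL}_2(\mathbb Z_d)$. Then $d$ is odd and, for suitable phases of the $e_a$ and a primitive $d$-th root of unity $\zeta$,*
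$$W_{ab}=\frac1d\sum_{j\in\mathbb Z_d}\zeta^{2bj}\,|e_{a+j}\rangle\langle e_{a-j}|.\tag{8}$$
*Conversely, (8) has this symmetry for every odd $d$.*

*Proof.* The bases are unbiased, so every element of the group is implemented. The antiunitary maps in (5) are involutions. Since $d\ge3$, the translations by $(1,0)$ and $(0,1)$ are implemented by unitaries $V$ and $U$, respectively. Normalize them by $Vf_0=f_0$ and $Ue_0=e_0$.

The operators $U^d$, $V^d$ and $UVU^{-1}V^{-1}$ are diagonal in both bases. Hence $U^d=V^d=\mathbb 1$ and $UV=\zeta VU$ for a scalar $\zeta$. Choose $e_a=V^ae_0$ and $f_b=U^bf_0$. Then $Ue_a=\zeta^ae_a$ and $Vf_b=\zeta^{-b}f_b$. The root $\zeta$ is primitive, because $U^k$ is not a scalar for $0<k<d$.

Put $F_{kl}=\sum_{a,b}\zeta^{ka-lb}W_{ab}$. The marginal conditions give $F_{k0}=U^k$ and $F_{0l}=V^l$. By translation covariance, $F_{kl}(U^kV^l)^{-1}$ commutes with $U$ and $V$. Thus
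$$F_{kl}=c_{kl}U^kV^l$$
for some scalars $c_{kl}$.

The complex-linear extension of a quantum symmetry is a $*$-automorphism or a $*$-antiautomorphism. The symmetries implementing $\mathrm{SL}_2(\mathbb Z_d)$ permute the $F_{kl}$ by the linear maps of determinant one on the indices. By the Euclidean algorithm, every $(k,l)$ lies in the orbit of some $(k',0)$. Hence $F_{kl}$ is unitary and $F_{kl}^d=\mathbb 1$.

Consider the index maps $(k,l)\mapsto(-k,-l)$ and $(k,l)\mapsto(k+l,l)$. They send $(U,V)$ to $(U^{-1},V^{-1})$ and to $(U,c_{11}UV)$, respectively. Both pairs satisfy the same commutation relation as $(U,V)$. An antiautomorphism would replace $\zeta$ by $\zeta^{-1}\ne\zeta$, so both maps are automorphisms.

The first sends $F_{kl}$ to $F_{-k,-l}=F_{kl}^*$. This gives $c_{kl}=\zeta^{-kl}\overline{c_{kl}}$, and therefore
$$c_{kl}^2=\zeta^{-kl}.\tag{9}$$
The $d$-th power of the second fixes $V$, which gives $c_{11}^d=1$. For even $d$, (9) gives $c_{11}^d=\zeta^{-d/2}=-1$. So $d$ is odd.

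For odd $d$ we have $(U^kV^l)^d=\mathbb 1$, and hence $c_{kl}^d=1$. Together with (9) this yields $c_{kl}=\zeta^{-kl/2}$, where $1/2$ is taken in $\mathbb Z_d$. Fourier inversion gives (8).

Conversely, the operators (8) are translation covariant and satisfy
$$F_{kl}F_{k'l'}=\zeta^{(kl'-lk')/2}F_{k+k',\,l+l'}.$$
Every linear index map of determinant one therefore defines a $*$-automorphism of the matrix algebra. It is a unitary conjugation, and it permutes the $W_{ab}$ as required. ∎

## VII. Example: Boxworld

The elementary state space of Boxworld [11] is the square $\mathcal P(\{0,1\})^2$, with the two projections as observables. They are info-complete but not complementary, so the uniqueness theorem of [13] does not cover them. Their joint range is the whole square. By Proposition 3 and Corollary 7 there is exactly one $\Sigma$-symmetric representation. It sends the four vertices to
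$$\frac14\begin{pmatrix}3&1\\1&-1\end{pmatrix}$$
and to the images of this matrix under exchanges of rows and columns.

Now take the cube $\mathcal P(\{0,1\})^3$ with the first two projections as observables. Here $\delta=1=m(\Sigma)$, and uniqueness fails. If $z(x)$ is the probability of the first outcome of the third projection, then
$$W(x)_{ab}=W^0(x)_{ab}+t(-1)^{a+b}\,(2z(x)-1)$$
is $\Sigma$-symmetric for every real $t$.

With three outcomes the answer changes. On $\mathcal P(\{0,1,2\})^3$, the first two projections have $\delta=2<4=m(\Sigma)$. Their $\Sigma$-symmetric representation exists and is unique, although they are neither complementary nor info-complete.

## VIII. Conclusions

A Wigner representation symmetric under a group of relabellings exists exactly when the joint range of the observables is invariant. The group enforces uniqueness in all theories of defect $\delta$ exactly when it is decoupling and $\delta<m(G)$. The representation is then the additive one. For quantum bases, symmetry under a translation group leaves only Fourier pairs, their twists and the qubit triple, and every such symmetry is implemented by a unitary or antiunitary operator.

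The quantum classification needs nondegenerate observables, since the direct sum of all relabelled copies of any family of bases has an invariant joint range. We have not determined what happens for degenerate observables that generate the full matrix algebra. It would also be interesting to know whether Theorem 11 extends to quaternionic quantum theory or to observables with continuous spectrum.
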